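\documentclass[11pt]{article}
\usepackage[margin=0.94in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textsc{Sufficiency and Necessity in the Subsequence Principle, for All Normings and All Rearrangements}}
\author{Claude}
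\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\textsc{Berkes, Karatzas} and \textsc{Schachermayer} have characterized the sequences of functions that contain a subsequence obeying the strong, or the weak, law of large numbers hereditarily, with norming $N$. We treat every norming $b_N\to\infty$, and show that one subsequence serves for all normings, both laws and all rearrangements at once. These results come from a two-sided, rearrangement-invariant form of \textsc{Aldous}'s subsequence principle, which covers all of his almost sure limit theorems. We also determine exactly when a single subsequence can serve for all such theorems.
\end{abstract}

\noindent{\small {\sl AMS 2020 Subject Classification:} Primary 60F15; Secondary 60F05, 60G09, 60G57.}

\noindent{\small {\sl Keywords:} Subsequence principle, hereditary convergence, rearrangements, exchangeability, laws of large numbers}

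\section{Introduction}

\textsc{Koml\'os} \cite{K} proved that every $\Ll^1$-bounded sequence $f_1,f_2,\dots$ on a probability space $(\Omega,\F,\P)$ has a subsequence whose \textsc{Ces\`aro} means converge a.e. The convergence is \emph{hereditary}: it persists along all further subsequences. \textsc{Berkes} \cite{B} showed that it can be made to survive permutations too. \textsc{Chatterji} \cite{Ch} treated the normings $N^{1/p}$, $0<p<2$. His heuristic principle, that every limit theorem for I.I.D.\ sequences has such a version for subsequences, was made into a theorem by \textsc{Aldous} \cite{A}; see also \textsc{Berkes--P\'eter} \cite{BP}.

Recently \textsc{Berkes, Karatzas} and \textsc{Schachermayer} \cite{BKS} found conditions both necessary and sufficient for some subsequence to satisfy
\begin{equation}\label{law}
\lim_{N\to\infty}\frac1{b_N}\Big(\sum_{n=1}^N f_{k_n}-D_N\Big)=0
\end{equation}
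hereditarily, when $b_N=N$. They treat a.e.\ convergence with $D_N=Nf_*$, and convergence in probability with tail-measurable correctors subject to a bound. Complete convergence is studied in \cite{BKS2}. For permutations, the general result available is that of \textsc{Berkes--Tichy} \cite{BT}, on distributional limit theorems. These authors remark that their method reaches only a subclass of \textsc{Aldous}'s almost sure theorems, and that finding one subsequence for all values of a parameter is in general very difficult. A uniform result for expectations of weighted functionals, under an equicontinuity condition, is in \cite{BST}.

Theorem \ref{T1} below characterizes the hereditary validity of \eqref{law} for \emph{every} norming $b_N\to\infty$, in both modes of convergence, with no restriction on the correctors. The conclusion holds for all rearrangements, and the subsequence does not depend on the norming. This follows from Theorem \ref{T2}, which settles all upper/lower class questions along one subsequence, without moment assumptions. Behind both stands Theorem \ref{T3}, a general transfer principle. It shows in particular that \emph{all} of \textsc{Aldous}'s almost sure theorems, and their converses, are rearrangement-invariant. One cannot go further and ask for one subsequence serving all limit theorems: Proposition \ref{P0} identifies the exact obstruction.

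Two ideas in the proofs are borrowed. From \cite{A} comes the replacement of terms, one at a time, by those of an exchangeable sequence. From \cite{BP,BT} comes the idea of discarding the terms of small index, wherever a permutation has put them. The new ingredient is a small random perturbation which gives each term a \emph{bounded density} with respect to the limit random measure, the bound being known before the term is selected. This allows us to handle arbitrary measurable events.

\section{Sufficiency and Necessity in the Laws of Large Numbers}

\subsection{Stable Convergence and Rearrangements}

Let $(\X,d)$ be a complete separable metric space. A sequence of measurable $f_n:\Omega\to\X$ is \emph{determining}, with \emph{limit random measure} $\mu$ (a probability kernel from $\Omega$ to $\X$), if
\begin{equation}\label{det}
\lim_{n\to\infty}\E\big[Z\varphi(f_n)\big]=\E\big[Z\mu(\varphi)\big]\qquad\text{for all } Z\in\Ll^1(\P),\ \varphi\in C_b(\X).
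\end{equation}
Determining sequences are tight, and every tight sequence has a determining subsequence (\cite{A}; \cite[Chapter 3]{HL}). On $\Xi:=\Omega\times\X^\N$ put
\[
\Q(\ud\omega,\ud x):=\P(\ud\omega)\,\mu_\omega^{\otimes\N}(\ud x).
\]
The coordinates $\bg=(g_1,g_2,\dots)$ form the \emph{limit exchangeable sequence}. Given $\F$, they are I.I.D.\ with law $\mu$. We regard functions on $\Omega$ as functions on $\Xi$, and write $\P$, $\E$ also on extensions of $\Omega$.

A \emph{rearrangement} of a subsequence $(f_{k_n})$ is a sequence
$\ff^\sigma:=(f_{k_{\sigma(1)}},f_{k_{\sigma(2)}},\dots)$
with $\sigma:\N\to\N$ one-to-one, that is, a permutation of a further subsequence. Exceptional null sets may depend on $\sigma$ and on the other deterministic parameters.

\subsection{Arbitrary Normings}

Let $\X=\R$, and write $S_N^\sigma$ and $G_N$ for the partial sums of $\ff^\sigma$ and $\bg$. A \emph{norming} is any numerical sequence $0<b_N\to\infty$. \emph{Correctors} are any real-valued $\F$-measurable functions $D_N$. A sequence obeys the \emph{weak} (\emph{strong}) \emph{law for} $(b,D)$ if it satisfies the relation in \eqref{law} in probability (a.e.). Let $M_N$ be the smallest median of $\mu^{*N}$, and $\mu^s$ the law of the difference of two independent samples from $\mu$.

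\begin{theorem}\label{T1}
{\bf Sufficiency/Necessity for Arbitrary Normings:} Let $f_1,f_2,\dots$ be real-valued and measurable.

\smallskip\noindent
{\bf (i)} If the sequence is determining, it contains \emph{one} subsequence with the following property. Whenever $\bg$ obeys the weak (strong) law for some $(b,D)$, every rearrangement of this subsequence obeys the weak (strong) law for the same $(b,D)$.

\smallskip\noindent
{\bf (ii)} Conversely, suppose that all subsequences of $f_1,f_2,\dots$ obey the weak (strong) law for a given $(b,D)$. Then the sequence is bounded in probability, and the limit exchangeable sequence of each determining subsequence obeys the same law.

\smallskip\noindent
{\bf (iii)} The sequence $\bg$ obeys the weak law for $b$ and some $D$ if, and only if,
\begin{equation}\label{W}
N\int_\R\Big(1\wedge\frac{x^2}{b_N^2}\Big)\,\mu^s(\ud x)\longrightarrow0\quad\text{in probability.}
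\end{equation}
If $b$ is nondecreasing and $N_k:=\#\{N:b_N\le2^k\}$, then $\bg$ obeys the strong law for $b$ and some $D$ if, and only if,
\begin{equation}\label{S}
\sum_{k\ge1}(\mu^s)^{*(N_k-N_{k-1})}\big(\{|x|>\eps2^k\}\big)<\infty\quad\text{a.e., for every }\eps>0.
\end{equation}
In both cases one can take $D_N=M_N$.
\end{theorem}

Part (iii) is a conditional form of classical criteria (cf.\ \cite{L}). The substance lies in (i) and (ii).

\begin{remark}
For $b_N=N$, let $v_N$ be the left side of \eqref{W}, and $u_N$ the same expression with $\mu$ in place of $\mu^s$. The two conditions of the weak law in \cite{BKS} say together that $u_N\to0$ in probability. This is equivalent to \eqref{W}, since $v_N\le4u_N$ and, by the symmetrization inequality, $u_N\le4v_N+2M_1^2/N$.
\end{remark}

\begin{corollary}\label{C1}
Let $f_1,f_2,\dots$ be \emph{any} real-valued measurable functions.

\smallskip\noindent
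{\bf (i)} Let $0<p<2$. Some subsequence obeys a strong law with $b_N=N^{1/p}$ hereditarily (equivalently, along all rearrangements) if, and only if, some subsequence is bounded in $\Ll^p(\P')$ for a probability measure $\P'\sim\P$.

\smallskip\noindent
{\bf (ii)} There exist a subsequence, a set $E\in\F$ and a real-valued measurable $f_*$ such that, for every $\sigma$,
\[
\lim_N S_N^\sigma/N=f_*\ \text{ a.e.\ on }E,\qquad\limsup_N|S_N^\sigma|/N=\infty\ \text{ a.e.\ off }E.
\]
\end{corollary}

For $p=1$, part (i) gives the strong law criterion of \cite{BKS}. For nonnegative functions, results of the type (ii) are due to \textsc{von Weizs\"acker} \cite{vW} and, with permutations, to \cite{DGS}.

\subsection{Arbitrary Boundaries}

\begin{theorem}\label{T2}
{\bf One Subsequence for All Boundaries:} Let $f_1,f_2,\dots$ be real-valued and determining, fix correctors $D_1,D_2,\dots$, and put $\Omega_0:=\{\mu\text{ is a point mass}\}$. There is a subsequence such that, for every $\sigma$ and \emph{every} sequence $(c_N)$ in $[-\infty,\infty]$,
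\begin{equation}\label{io}
\big\{S_N^\sigma-D_N>c_N\ \text{infinitely often}\big\}=\big\{G_N-D_N>c_N\ \text{infinitely often}\big\}\quad\text{a.e.\ off }\Omega_0,
\end{equation}
and likewise with $<$ in place of $>$. On $\Omega_0$ we have $\sup_N|S_N^\sigma-G_N|<\infty$ a.e.

Consequently, for every $\sigma$, every norming $b$ and every infinite $I\subseteq\N$,
\begin{equation}\label{ls}
\limsup_{N\in I}\frac{S_N^\sigma-D_N}{b_N}=\limsup_{N\in I}\frac{G_N-D_N}{b_N}\quad\text{a.e.,}
\end{equation}
and likewise for the lower limits.
\end{theorem}

\section{Sufficiency and Necessity in the Subsequence Principle}

For $x,y\in\X^\N$ put $\Delta(x,y):=\sum_i d(x_i,y_i)$. A set or function is \emph{invariant} if it does not distinguish $x$ from $y$ when $\Delta(x,y)<\infty$. A sequence of measurable $\Phi_m:\Xi\to\R$ is \emph{asymptotically invariant} if, for every $K<\infty$ and $\Q$-a.e.\ $(\omega,x)$,
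\begin{equation}\label{H}
\lim_{m\to\infty}\ \sup\big\{|\Phi_m(\omega,y)-\Phi_m(\omega,x)|:\Delta(x,y)\le K\big\}=0.
\end{equation}
No continuity in $\omega$ or $\mu$ is required, and $\Phi_m$ may depend on infinitely many coordinates.

\begin{theorem}\label{T3}
{\bf Transfer Principle:} Let $f_1,f_2,\dots$ be determining with values in $\X$, and let $(\Phi_m)$ be asymptotically invariant. There is a subsequence with the following properties.

\smallskip\noindent
{\bf (i)} For every $\sigma$ and every infinite $I\subseteq\N$,
\[
\limsup_{m\in I}\Phi_m(\omega,\ff^\sigma)=\limsup_{m\in I}\Phi_m(\omega,\bg)\quad\text{a.e.}
\]
{\bf (ii)} The \textsc{L\'evy} distance between the laws of $\Phi_m(\omega,\ff^\sigma)$ and $\Phi_m(\omega,\bg)$ tends to zero as $m\to\infty$, uniformly in $\sigma$.
\end{theorem}

Part (ii) contains the main theorem of \cite{BT}: take $d(x,y)=|x-y|^\alpha$ on $\R$. For the next statement take $\Phi_m:=\one_A$ for all $m$, and use the \textsc{Kolmogorov} zero-one law.

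\begin{corollary}\label{C2}
Let $f_1,f_2,\dots$ be determining, and let $A\subseteq\Xi$ be measurable and invariant, with sections $A_\omega$. There is a subsequence such that, for every $\sigma$ and a.e.\ $\omega$,
\[
\ff^\sigma(\omega)\in A_\omega\iff\mu_\omega^{\otimes\N}(A_\omega)=1.
\]
\end{corollary}

Every ``limit statute'' of \cite{A} defines such a set $A$. For increasing $\sigma$, the corollary is in essence \textsc{Aldous}'s theorem, applied to $A$ and to its complement.

\begin{remark}
{\bf Weighted Sums:} Let $\X=\R$ and fix $\delta_N\to0$. One subsequence satisfies both conclusions of Theorem \ref{T3} for the forms $\sum_{n\le N}a_{N,n}x_n$, simultaneously for \emph{all} arrays with $|a_{N,n}|\le\delta_N$. Indeed, by tightness there are $\gamma_N>0$ with $\P(\gamma_N\sum_{n\le N}|\xi_n|>1/N)\le2^{-N}$ whenever each $\xi_n$ is some $f_k$ or $g_i$. Apply the theorem to the list, ordered by $N$, of all forms with coefficients in $\gamma_N\mathbb Z\cap[-\delta_N,\delta_N]$. Rounding an array to this grid selects a set $I$.
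\end{remark}

\subsection{Some Counterexamples}

In Corollary \ref{C2} the subsequence depends on $A$. The next result shows that this is unavoidable, and that the uniformity in \eqref{H} cannot be dropped. Let $r_n$ be the \textsc{Rademacher} functions on $[0,1]$ with \textsc{Lebesgue} measure. As $r_n\to0$ weakly, the sequence
\begin{equation}\label{ex}
f_n(\omega):=\omega+r_n(\omega)
\end{equation}
is determining, with $\mu_\omega=\frac12(\delta_{\omega-1}+\delta_{\omega+1})$.

\begin{proposition}\label{P0}
{\bf The Limits of the Principle:}

\smallskip\noindent
{\bf (A)} A subsequence $\ff$ of a determining sequence satisfies $\P(\ff\in A)=\P(\bg\in A)$ for all invariant \textsc{Borel} sets $A\subseteq\X^\N$ if, and only if, the laws of $\ff$ and $\bg$ admit a coupling concentrated on $\{\Delta<\infty\}$.

\smallskip\noindent
{\bf (B)} No subsequence of \eqref{ex} has this property.

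\smallskip\noindent
{\bf (C)} For \eqref{ex} there are $\Phi_m$ with $\Phi_m(\omega,x)-\Phi_m(\omega,y)\to0$ whenever $\Delta(x,y)<\infty$, for which both conclusions of Theorem \ref{T3} fail along every subsequence.
\end{proposition}

The property in (A) is the \emph{almost exchangeability} of \textsc{Berkes--Rosenthal} \cite{BR}, where it is already shown that such subsequences need not exist. For related dualities between couplings and invariant sets, see \cite{J}.

\section{Comparing Rearrangements with the Exchangeable Sequence}

Throughout this section and the next, $f_1,f_2,\dots$ is determining with values in $\X$.

\begin{lemma}\label{L1}
For each $\eps\in(0,1)$ there are a constant $C\ge1$ and measurable functions $\varrho_k:\Omega\times\X\to[0,C]$, $k\in\N$, such that

\smallskip\noindent
{\rm(a)} $\int\varrho_k(\omega,x)\,\mu_\omega(\ud x)=1$ for all $k$ and $\omega$;

\smallskip\noindent
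{\rm(b)} $\lim_k\E\int(\varrho_k-1)\psi\,\ud\mu=0$ for every bounded measurable $\psi$ on $\Omega\times\X$;

\smallskip\noindent
{\rm(c)} $\E\int\varrho_k(\cdot,x)\one_{\{d(f_k,x)>\eps\}}\,\mu(\ud x)\le\eps$ for all large $k$.
\end{lemma}

\noindent{\it Proof:} Fix $\delta\in(0,1)$ with $(1-\delta)^4>1-\eps$, and let $\lambda:=\E\mu$. Cover a compact set of $\lambda$-measure at least $1-\delta$ by open balls $B_1,\dots,B_L$ of radius $\eps/2$. Take a continuous partition of unity $p_0,\dots,p_L$ on $\X$ such that $p_0$ vanishes on the compact set, and $p_\ell$ vanishes off $B_\ell$ for $\ell\ge1$. Put
\[
q_\ell:=(1-\delta)p_\ell+\frac\delta{L+1},\qquad
\varrho_k(\omega,x):=\sum_{\ell=0}^L\frac{q_\ell(f_k(\omega))\,q_\ell(x)}{\mu_\omega(q_\ell)}.
\]
Since $\sum_\ell q_\ell=1$, we have (a) and $\varrho_k\le C:=(L+1)/\delta$. By \eqref{det},
\[
\E\int\varrho_k\psi\,\ud\mu=\sum_\ell\E\Big[q_\ell(f_k)\frac{\mu(q_\ell\psi)}{\mu(q_\ell)}\Big]\longrightarrow\sum_\ell\E\,\mu(q_\ell\psi)=\E\,\mu(\psi),
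\]
which is (b). If $\ell\ge1$ and $p_\ell(f_k)p_\ell(x)>0$, then $d(f_k,x)\le\eps$. Hence $\E\int\varrho_k\one_{\{d(f_k,x)\le\eps\}}\,\ud\mu$ is at least
\[
(1-\delta)^2\sum_{\ell\ge1}\E\Big[p_\ell(f_k)\frac{\mu(p_\ell)}{\mu(q_\ell)}\Big]\longrightarrow(1-\delta)^2\sum_{\ell\ge1}\E\Big[\frac{\mu(p_\ell)^2}{\mu(q_\ell)}\Big].
\]
By \textsc{Cauchy--Schwarz}, the last sum is at least $\big(\sum_{\ell\ge1}\lambda(p_\ell)\big)^2/\sum_{\ell\ge1}\lambda(q_\ell)\ge(1-\delta)^2$. This gives (c). \qed

\medskip
Apply the lemma with $\eps=2^{-j}$, and call its constant $C_j$. Once an index $k_j$ has been selected, let $\rho_j$ be the corresponding function $\varrho_{k_j}$. \emph{The bound $C_j$ does not depend on $k_j$.} Extend $\Xi$ by variables $h_j$ such that, given $\F$, all the $g_i$ and $h_j$ are independent and $h_j$ has law $\rho_j\mu$.

A \emph{pattern} is a map $\tau:\N\to\N\cup\{\infty\}$ that takes each finite value at most once. It defines the hybrid sequence
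\[
Y^\tau_i:=h_{\tau(i)}\ \text{ if }\tau(i)<\infty,\qquad Y^\tau_i:=g_i\ \text{ if }\tau(i)=\infty.
\]
Let $\Q_\tau$ be the law of $(\omega,Y^\tau)$. Let $\tau|r$ be the pattern obtained by changing all values $\ge r$ to $\infty$. Then
\begin{equation}\label{dens}
\frac{\ud\Q_{\tau|r}}{\ud\Q}(\omega,x)=\prod_{i:\,\tau(i)<r}\rho_{\tau(i)}(\omega,x_i)\le\Gamma_r:=C_1\cdots C_{r-1}.
\end{equation}

\begin{proposition}\label{P1}
Let $\Hh_1,\Hh_2,\dots$ be finite families of bounded measurable functions on $\Xi$. The indices $k_1<k_2<\cdots$ can be selected so that
\begin{equation}\label{close}
\P\big(d(f_{k_j},h_j)>2^{-j}\big)\le2^{-j}\qquad(j\in\N)
\end{equation}
and, for all patterns $\tau$, all $r\in\N$ and all $H\in\Hh_r$,
\begin{equation}\label{comp}
\Big|\int H\,\ud\Q_\tau-\int H\,\ud\Q_{\tau|r}\Big|\le2^{-r}.
\end{equation}
\end{proposition}

\noindent{\it Proof:} {\bf STEP 1: Reduction to Sets.} Approximate each $H\in\Hh_r$ uniformly, within $2^{-r-2}$, by a simple function. Let $\mathcal A_r$ be the finite family of the level sets of these simple functions and their complements. For $\gamma_r>0$ small enough, \eqref{comp} follows from
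\begin{equation}\label{sets}
\Q_\tau(A)\le\Q_{\tau|r}(A)+\gamma_r\qquad\text{for all }\tau,\ r\text{ and }A\in\mathcal A_r.
\end{equation}

\noindent{\bf STEP 2: Reduction to Cylinders.} A \emph{cylinder} is a measurable subset of $\Xi$ that depends on $\omega$ and finitely many coordinates. Cylinders form an algebra generating the $\sigma$-algebra of $\Xi$. So each $A\in\mathcal A_r$ is contained in a countable disjoint union $V$ of cylinders with $\Q(V\setminus A)\le\gamma_r/(4\Gamma_r)$. Grouping consecutive terms, we write $V=U_r\cup U_{r+1}\cup\cdots$ with cylinders $U_s$ satisfying
\[
\Q(U_s)\le2^{-s}\gamma_r/(4\Gamma_s)\qquad(s>r).
\]
Let $\mathcal U_s$ be the finite family of all sets $U_s$ that arise from some $r\le s$ and $A\in\mathcal A_r$. Put $\eta_s:=2^{-s-1}\min_{r\le s}\gamma_r$. None of these objects depends on the indices $k_j$. It suffices to arrange that
\begin{equation}\label{cyl}
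|\Q_\tau(U)-\Q_{\tau|s}(U)|\le\eta_s\qquad\text{for all }\tau,\ s\text{ and }U\in\mathcal U_s.
\end{equation}
Indeed, \eqref{cyl} and \eqref{dens} give
\[
\Q_\tau(A)\le\sum_{s\ge r}\big(\Q_{\tau|s}(U_s)+\eta_s\big)\le\Q_{\tau|r}(A)+\Gamma_r\Q(V\setminus A)+\sum_{s>r}\Gamma_s\Q(U_s)+\frac{\gamma_r}2,
\]
and \eqref{sets} follows.

\smallskip
\noindent{\bf STEP 3: Selection.} Suppose $k_1,\dots,k_{j-1}$ have been chosen. Take $n$ such that the sets in $\mathcal U_1\cup\dots\cup\mathcal U_j$ involve only the first $n$ coordinates, and let $U$ be one of them. The difference $\Q_{\tau|j+1}(U)-\Q_{\tau|j}(U)$ vanishes unless $\tau(i)=j$ for some $i\le n$. In that case it equals
\[
\int_U\big(\rho_j(\omega,x_i)-1\big)\prod_{l\le n:\ \tau(l)<j}\rho_{\tau(l)}(\omega,x_l)\ \ud\Q.
\]
As $U$ and $\tau$ vary, only finitely many such integrals occur. Integrating out all coordinates but $x_i$, we see from Lemma \ref{L1}(b) that each tends to zero as $k_j\to\infty$. Choose $k_j>k_{j-1}$ so that all are at most $2^{-j}\eta_j$ in absolute value, and so that \eqref{close} holds by Lemma \ref{L1}(c).

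For $U\in\mathcal U_s$ and any $\tau$, we have $\Q_{\tau|j}(U)=\Q_\tau(U)$ for all large $j$. As $(\eta_j)$ decreases, summing the differences over $j\ge s$ gives \eqref{cyl}. \qed

\section{The Proof of Theorem \ref{T3}}

\noindent{\bf STEP 1: Blocks and Windows.} We construct increasing sequences of integers $(m_r)$, $(n_r)$, with $n_{-1}=n_0=0$, and write
\[
J_r:=[m_r,m_{r+1})\cap\N,\qquad W_r:=(n_{r-2},n_r]\cap\N.
\]
The windows $W_r$ with $r$ of a given parity partition $\N$. The order of choice is $m_1,m_2,n_1,m_3,n_2,\dots$, so that $n_{r-2}$ is known when $m_r$ is chosen, and $J_r$ is known when $n_r$ is chosen.

Let $T_rx$ be $x$ with its first $n_{r-2}$ coordinates replaced by a fixed point of $\X$. By tightness there is $K_r$ such that
\begin{equation}\label{Kr}
\P\big(\Delta(\bg,T_r\bg)>K_r\big)\le2^{-r},\qquad\P\Big(\sum d(f_k,g_i)>K_r-1\Big)\le2^{-r},
\end{equation}
where the sum runs over any collection of fewer than $r$ pairs $(k,i)$.

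Consider the set of $(\omega,x)$ such that $|\Phi_m(\omega,y)-\Phi_m(\omega,x)|>1/r$ for some $m\ge m_r$ and some $y$ with $\Delta(x,y)\le K_r$. It is the projection of a measurable subset of $\Xi\times\X^\N$, so it is measurable for the completion of $\Q$ \cite[Chapter III]{DM}. By \eqref{H}, we can choose $m_r$ so that its measure is at most $2^{-r}$.

The function $\Phi_m(\omega,T_rx)$ depends only on $\omega$ and the coordinates beyond $n_{r-2}$. Hence, for $n_r$ large, there are measurable $\Psi_m$, $m\in J_r$, depending only on $\omega$ and $(x_i)_{i\in W_r}$, with
\[
\Q\Big(\max_{m\in J_r}|\Psi_m(\omega,x)-\Phi_m(\omega,T_rx)|>1/r\Big)\le2^{-r}.
\]
Altogether, there is a measurable set $E_r$ with $\Q(E_r)\le3\cdot2^{-r}$ such that
\begin{equation}\label{app}
|\Phi_m(\omega,y)-\Psi_m(\omega,x)|\le3/r\qquad\text{if }(\omega,x)\notin E_r,\ \ m\in J_r,\ \ \Delta(x,y)\le K_r.
\end{equation}

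\noindent{\bf STEP 2: The Test Functions.} Enumerate the rationals as $t_1,t_2,\dots$. For $I\subseteq\N$ and rational $t$, put
\[
A_r:=\{\Psi_m>t\ \text{for some }m\in I\cap J_r\},\qquad p_r:=\Q(A_r\,|\,\F).
\]
With $s$ running over the integers of the same parity as $r$, put
\[
H'_{r,l}:=\one\Big\{\sum_{s\le r}p_s\le l\Big\},\qquad H''_{r,l}:=\prod_{l\le s<r}(1-\one_{A_s}).
\]
Choose an integer $L_r$ with $\Q(\max_{m\in J_r}|\Psi_m|\ge L_r)\le2^{-r}$. Let $\Hh_r$ consist of
\begin{itemize}
\item the indicator of $E_r$;
\item the indicators of $\{\Psi_m\le u\}$, for $m\in J_r$ and $u\in r^{-1}\mathbb Z\cap[-L_r,L_r]$;
\item the functions $(\one_{A_r}-p_r)H'_{r,l}$ and $(\one_{A_r}-p_r)H''_{r,l}$, for $l\le r$, $t\in\{t_1,\dots,t_r\}$ and all $I\subseteq\N$.
\end{itemize}
This family is finite, because only $I\cap[1,m_{r+1})$ matters. Select the subsequence by Proposition \ref{P1}.

\smallskip
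\noindent{\bf STEP 3: Discarding the Small Indices.} Fix $\sigma$. Let $\sigma_r$ be the pattern obtained from $\sigma$ by changing all values $<r$ to $\infty$. Then $\sigma_r|r\equiv\infty$, so \eqref{comp} gives $\Q_{\sigma_r}(E_r)\le4\cdot2^{-r}$. Moreover,
\[
\Delta(Y^{\sigma_r},\ff^\sigma)\le\sum_{j\ge r}d(f_{k_j},h_j)+\sum_{i:\,\sigma(i)<r}d(f_{k_{\sigma(i)}},g_i).
\]
By \eqref{close} and \eqref{Kr}, this exceeds $K_r$ with probability at most $3\cdot2^{-r}$. Hence \eqref{app} yields
\begin{align}
\P\Big(\max_{m\in J_r}|\Phi_m(\omega,\ff^\sigma)-\Psi_m(\omega,Y^{\sigma_r})|>3/r\Big)&\le7\cdot2^{-r},\label{e1}\\
\P\Big(\max_{m\in J_r}|\Phi_m(\omega,\bg)-\Psi_m(\omega,\bg)|>3/r\Big)&\le3\cdot2^{-r}.\label{e2}
\end{align}
For $m\in J_r$, by \eqref{comp}, the distribution functions of $\Psi_m(\omega,Y^{\sigma_r})$ and $\Psi_m(\omega,\bg)$ differ by at most $2^{-r}$ on the grid $r^{-1}\mathbb Z\cap[-L_r,L_r]$. Their \textsc{L\'evy} distance is thus at most $1/r+2^{1-r}$. With \eqref{e1} and \eqref{e2}, this proves part (ii).

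\smallskip
\noindent{\bf STEP 4: A Borel--Cantelli Comparison.} Fix also $I$ and a rational $t$. Let $R$ be the set of even, or of odd, positive integers. Define a pattern by $\tau(i):=\sigma_r(i)$ for $i\in W_r$, $r\in R$. For $r\in R$, the sequences $Y^\tau$ and $Y^{\sigma_r}$ agree on $W_r$.

Under $\Q_{\tau|r}$ and given $\F$, the coordinates in $W_r$ are I.I.D.\ with law $\mu$ and independent of the others. The functions $H=H'_{r,l}$ and $H=H''_{r,l}$ do not involve these coordinates, so $\int(\one_{A_r}-p_r)H\,\ud\Q_{\tau|r}=0$. By \eqref{comp}, for each $l$ and all large $r\in R$,
\begin{equation}\label{bc}
\Big|\int(\one_{A_r}-p_r)H\,\ud\Q_\tau\Big|\le2^{-r}.
\end{equation}

We have $\sum_{r\in R}p_rH'_{r,l}\le l$ everywhere. So \eqref{bc} shows that $\sum_{r\in R}\one_{A_r}H'_{r,l}$ is $\Q_\tau$-integrable. Therefore, $\Q_\tau$-a.e.\ on $\{\sum_{r\in R}p_r\le l\}$, only finitely many $A_r$ with $r\in R$ occur.

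We also have $\sum_{r\in R,\,r\ge l}\one_{A_r}H''_{r,l}\le1$ everywhere. So \eqref{bc} shows that $\sum_{r\in R,\,r\ge l}p_rH''_{r,l}$ is $\Q_\tau$-integrable. Therefore $\sum_{r\in R}p_r<\infty$ holds $\Q_\tau$-a.e.\ on the set where no $A_r$ with $r\in R$, $r\ge l$ occurs.

Letting $l\to\infty$ and combining the two parities, we obtain, a.e.,
\[
(\omega,Y^{\sigma_r})\in A_r\text{ for infinitely many }r\iff\sum_rp_r=\infty\iff(\omega,\bg)\in A_r\text{ for infinitely many }r.
\]
The second equivalence is the ordinary \textsc{Borel--Cantelli} lemma, applied given $\F$ within each parity. As $t$ is an arbitrary rational, the sequences $\Psi_m(\omega,Y^{\sigma_r})$ and $\Psi_m(\omega,\bg)$, where $m\in J_r$, have a.e.\ the same upper limit along $I$. The bounds in \eqref{e1} and \eqref{e2} are summable, so part (i) follows. \qed

\section{The Proof of Theorem \ref{T2}}

The first step shows that boundary crossing is insensitive to shifts of order $N^{1/4}$.

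\begin{lemma}\label{L2}
Let $\xi_1,\xi_2,\dots$ be I.I.D.\ with a law $\nu$ on $\R$ that is not a point mass, and let $e_N\in\R$. Then $\limsup_NN^{-1/4}(\xi_1+\dots+\xi_N-e_N)$ is a.e.\ $+\infty$ or a.e.\ $-\infty$.
\end{lemma}

\noindent{\it Proof:} By the zero-one law the upper limit is a constant $\Lambda$. Suppose that $\Lambda$ is finite. Choose $u<v$ with $\alpha:=\nu((-\infty,u])>0$ and $\beta:=\nu([v,\infty))>0$, and put $t_i:=i^{-2/3}/2$. Independently for each $i$, if $\xi_i\le u$, replace $\xi_i$ with probability $t_i$ by a fresh sample from $\nu(\,\cdot\,|\,[v,\infty))$.

The resulting $\xi_i'$ are independent. The density $w_i$ of $\xi_i'$ with respect to $\nu$ equals $1-t_i$ on $(-\infty,u]$, $1+t_i\alpha/\beta$ on $[v,\infty)$, and $1$ elsewhere. These densities are positive, and $\sum_i\int(\sqrt{w_i}-1)^2\,\ud\nu<\infty$ because $\sum_it_i^2<\infty$. By \textsc{Kakutani}'s theorem \cite{Ka}, the laws of $(\xi_i')$ and $(\xi_i)$ are equivalent. So the upper limit for $(\xi_i')$ is also $\Lambda$.

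However, the number of replacements up to time $N$ is a.e.\ asymptotic to $\frac32\alpha N^{1/3}$, and each adds at least $v-u$ to the sum. So that upper limit is $+\infty$, a contradiction. \qed

\medskip
Choose integers $L_N\ge N$ with $\P(|G_N-D_N|>L_N-N)\le2^{-N}$, and define
\[
\Phi_{N,q}(\omega,x):=N^{-1/4}\big(x_1+\dots+x_N-D_N(\omega)-q\big),\qquad q\in\mathbb Z,\ |q|\le L_N.
\]
Listed in order of increasing $N$, these functions form an asymptotically invariant sequence. Select a subsequence by Theorem \ref{T3}, and fix $\sigma$. Almost everywhere, $\Phi_{N,L_N}(\omega,\bg)\to-\infty$ and $\Phi_{N,-L_N}(\omega,\bg)\to+\infty$. By Theorem \ref{T3}(i), also $\Phi_{N,L_N}(\omega,\ff^\sigma)\to-\infty$.

Given $(c_N)$, let $q_N$ be the integer part of $(-L_N)\vee(c_N\wedge L_N)$. By Theorem \ref{T3}(i),
\[
\Lambda:=\limsup_N\Phi_{N,q_N}(\omega,\bg)=\limsup_N\Phi_{N,q_N}(\omega,\ff^\sigma)\quad\text{a.e.}
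\]
By Lemma \ref{L2}, applied given $\F$, we have $\Lambda=\pm\infty$ a.e.\ off $\Omega_0$.

Suppose $\Lambda=-\infty$. Then $c_N<-L_N$ for only finitely many $N$, so $q_N\le c_N$ eventually. Both $S_N^\sigma-D_N$ and $G_N-D_N$ are eventually below $q_N$, and neither event in \eqref{io} occurs.

Suppose $\Lambda=+\infty$. Then each of $S_N^\sigma-D_N$ and $G_N-D_N$ is at least $q_N+N^{1/4}$ for infinitely many $N$. All but finitely many of these $N$ have $q_N<L_N$, hence $c_N<q_N+1$. So both events in \eqref{io} occur.

This proves \eqref{io}. The property passes to further subsequences, so a second application, to $-f_n$ and $-D_N$, gives the version with $<$.

On $\Omega_0$ write $\mu=\delta_a$, so that $g_i=a$ a.e.\ there. Expanding the square and using \eqref{det}, we get
\[
\E\big[\one_{\Omega_0}(\arctan f_k-\arctan a)^2\big]\longrightarrow0.
\]
Along a further subsequence we thus have $\sum_j|f_{k_j}-a|<\infty$ a.e.\ on $\Omega_0$, and this sum bounds $|S_N^\sigma-G_N|$. Since $b_N\to\infty$, \eqref{ls} follows on $\Omega_0$. Off $\Omega_0$, apply \eqref{io} with $c_N=tb_N$ for $N\in I$ and $c_N=\infty$ otherwise, for each rational $t$. Lower limits are handled symmetrically. \qed

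\section{The Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

We shall use the following observation. If $\bg$ obeys the weak (strong) law for $(b,D)$, then $(M_N-D_N)/b_N\to0$ in probability (a.e.). Indeed,
\begin{equation}\label{med}
\{|M_N-D_N|>\eps b_N\}\subseteq\big\{\P(|G_N-D_N|>\eps b_N\,|\,\F)\ge1/2\big\},
\end{equation}
and the conditional probability tends to zero in the same mode.

\subsection{Proof of Theorem \ref{T1}\,(i)}

Take the subsequence given by Theorem \ref{T2} for the correctors $M_N$. It does not depend on $(b,D)$. By the observation, it suffices to treat $D_N=M_N$. For the strong law, use \eqref{ls} and its counterpart for lower limits with $I=\N$. For the weak law, use them with all $I$: a sequence tends to zero in probability exactly when every infinite index set has an infinite subset along which it tends to zero a.e. \qed

\subsection{Proof of Theorem \ref{T1}\,(ii)}

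Boundedness in probability is proved as in \cite{BKS}. If it fails, there is $\alpha>0$ such that, for each $L$, we have $\P(|f_k|>L)>2\alpha$ for infinitely many $k$. Given $k_1<\dots<k_{N-1}$, choose $L$ with $\P(|\sum_{n<N}f_{k_n}-D_N|>L)<\alpha$. Then choose $k_N>k_{N-1}$ with $\P(|f_{k_N}|>L+b_N)>2\alpha$. The resulting subsequence has $\P(|\sum_{n\le N}f_{k_n}-D_N|>b_N)>\alpha$ for all $N$, a contradiction.

Now apply Theorem \ref{T2}, with the given correctors $D_N$, to a determining subsequence. The subsequence it produces obeys the law, by hypothesis. By \eqref{ls}, used as in part (i), so does $\bg$. \qed

\subsection{Proof of Theorem \ref{T1}\,(iii)}

Let $G_N'$ be the partial sums of a conditionally independent copy of $\bg$, and put $Z_N:=G_N-G_N'$. If $\bg$ obeys either law, then $Z_N/b_N\to0$ in the same mode. Conversely, $Z_N/b_N\to0$ implies that law with $D_N=M_N$. In probability, this is the symmetrization inequality $\P(|G_N-M_N|>t)\le2\,\P(|Z_N|>t)$, obtained by conditioning on $\F$. In the a.e.\ case, fix $\omega$ and a typical realization of $(G_N')$ by \textsc{Fubini}'s theorem, and apply \eqref{med} with these numbers as correctors.

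Let $v_N$ be the left side of \eqref{W}. Truncation at $b_N$ and \textsc{Chebyshev}'s inequality give
\[
\P(|Z_N|>\eps b_N\,|\,\F)\le(1+\eps^{-2})\,v_N.
\]
In the other direction, let $\phi$ be the characteristic function of $\mu^s$, which takes values in $[0,1]$, and put $\zeta_N:=\E[2\wedge(|Z_N|/b_N)\,|\,\F]$. For $|t|\le1$ we have $1-\phi(t/b_N)^N\le\zeta_N$. Since $1-(\sin y)/y\ge(1\wedge y^2)/7$, it follows that
\[
v_N\le7\int_0^1N\big(1-\phi(t/b_N)\big)\,\ud t\le-7\log(1-\zeta_N)\qquad\text{on }\{\zeta_N<1\}.
\]
So \eqref{W} is equivalent to $Z_N/b_N\to0$ in probability.

For the strong law, argue given $\F$. If $Z_N/b_N\to0$ a.e., then $Z_{N_k}/2^k\to0$. So the independent variables $(Z_{N_k}-Z_{N_{k-1}})/2^k$ tend to zero, and \textsc{Borel--Cantelli} gives \eqref{S}. Conversely, \eqref{S} and \textsc{L\'evy}'s maximal inequality give
\[
\max_{N_{k-1}\le N\le N_k}|Z_N-Z_{N_{k-1}}|=o(2^k)\quad\text{a.e.}
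\]
Summing over blocks, we get $\max_{N\le N_k}|Z_N|=o(2^k)$. It remains to note that $b_N>2^{k-1}$ for $N>N_{k-1}$. \qed

\subsection{Proof of Corollary \ref{C1}}

{\bf (i)} By the \textsc{Kolmogorov} and \textsc{Marcinkiewicz--Zygmund} laws and their converses \cite{L}, $Z_N/N^{1/p}\to0$ a.e.\ exactly when $\mu^s$, equivalently $\mu$, has a.e.\ a finite moment of order $p$. By Theorem \ref{T1}, the first condition of (i) therefore says that some determining subsequence has $\kappa:=\int|x|^p\,\mu(\ud x)<\infty$ a.e.

A sequence bounded in $\Ll^p(\P')$ is bounded in probability, so it has a determining subsequence. Applying \eqref{det} with $Z=\ud\P'/\ud\P$ and $\varphi(x)=(|x|\wedge K)^p$, and letting $K\to\infty$, gives $\int\kappa\,\ud\P'<\infty$.

Conversely, let $\kappa<\infty$ a.e. Choose $K_j$ with $\sup_k\P(|f_k|>K_j)\le2^{-j}$. Then, by \eqref{det}, choose increasing $k_j$ with $\E[(|f_{k_j}|\wedge K_j)^p/(1+\kappa)]\le2$. The function $\Theta:=\sup_j|f_{k_j}|^p\one_{\{|f_{k_j}|>K_j\}}$ is a.e.\ finite, and
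\[
\E\frac{|f_{k_j}|^p}{(1+\kappa)(1+\Theta)}\le3\qquad(j\in\N).
\]
Take $\ud\P'/\ud\P$ proportional to $1/((1+\kappa)(1+\Theta))$.

\smallskip\noindent
{\bf (ii)} Pass to a subsequence that is determining in the compact space $[-\infty,\infty]$, with limit $\bar\mu$. Put $\Omega':=\{\bar\mu(\R)=1\}$. The sequence $f_n\one_{\Omega'}$ is determining in $\R$, with limit $\bar\mu$ on $\Omega'$. Apply Theorem \ref{T2} to it, with $D_N=0$ and $b_N=N$. \textsc{Kolmogorov}'s law and its converse then give the claim on $\Omega'$, with $E:=\Omega'\cap\{\int|x|\,\ud\bar\mu<\infty\}$ and $f_*:=\int x\,\ud\bar\mu$ on $E$.

The sequence $(1+|f_n|)^{-1/2}$ is determining in $[0,1]$, and off $\Omega'$ its limit has an atom at $0$. The set $\{x:\sum_i(1/i-x_i)^+=\infty\}$ is invariant, and it contains almost every I.I.D.\ sequence whose law has such an atom. By Corollary \ref{C2}, along a further subsequence and for every $\sigma$, we have $1+|f_{k_{\sigma(N)}}|>N^2$ infinitely often, a.e.\ off $\Omega'$. There $S_N^\sigma/N$ is unbounded. \qed

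\section{The Proof of Proposition \ref{P0}}

\noindent{\bf (A)} A coupling concentrated on $\mathcal E:=\{\Delta<\infty\}$ clearly forces agreement on invariant sets. Conversely, suppose that the laws $\alpha,\beta$ of $\ff,\bg$ agree on invariant \textsc{Borel} sets. Consider the measures on $\mathcal E$ whose marginals are dominated by $\alpha$ and $\beta$. Starting from zero, add at each step at least half of the largest mass that can still be added. In the limit we obtain such a measure $\pi$ to which nothing can be added.

The marginals of $\pi$ agree on invariant sets, hence so do the remainders $\alpha'$ and $\beta'$. We must show that these vanish. If not, normalize them. Every coupling of $\alpha'$ and $\beta'$ then gives $\mathcal E$ mass zero.

We use a theorem of \textsc{Kellerer} \cite[\S3]{Ke}: a \textsc{Borel} subset of a product of Polish spaces that is null for every coupling of $\alpha'$ and $\beta'$ lies in a union $(A\times\X^\N)\cup(\X^\N\times B)$ with $\alpha'(A)=\beta'(B)=0$. Take a $\sigma$-compact set $C$, disjoint from $A$, with $\alpha'(C)=1$. Since each set $\{\Delta\le K\}$ is closed, the invariant set
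\[
[C]:=\{y:\Delta(x,y)<\infty\text{ for some }x\in C\}
\]
is an $F_\sigma$. It contains $C$ and lies in $B$. So $\alpha'([C])=1$ and $\beta'([C])=0$, a contradiction.

\smallskip\noindent
{\bf (B)} Given $(k_j)$, let $A$ be the set of $x\in\R^\N$ whose \textsc{Ces\`aro} limit $\theta$ exists, lies in $[0,1]$, and satisfies $\sum_j|x_j-f_{k_j}(\theta)|<\infty$. This set is \textsc{Borel} and invariant. Both $(f_{k_j})$ and $\bg$ have \textsc{Ces\`aro} limit $\omega$, a.e., so $(f_{k_j})\in A$ a.e. But the variables $|g_j-f_{k_j}(\omega)|$ are independent and equal to $0$ or $2$ with probability $1/2$ each. So $\P(\bg\in A)=0$.

\smallskip\noindent
{\bf (C)} Let $\nu:\N\to\N$ take every value infinitely often, and put $\Phi_m(\omega,x):=|x_m-f_{\nu(m)}(\omega)|$. If $\Delta(x,y)<\infty$, then $|\Phi_m(\omega,x)-\Phi_m(\omega,y)|\le|x_m-y_m|\to0$. Given $(k_j)$, choose integers $m_j$ with $m_{j+1}>m_j+1$ and $\nu(m_j)=k_{2j}$, and a permutation $\sigma$ with $\sigma(m_j)=2j$. Then $\Phi_{m_j}(\omega,\ff^\sigma)=0$ for all $j$. The variables $\Phi_{m_j}(\omega,\bg)$, however, are independent and equal to $0$ or $2$ with probability $1/2$ each. Both conclusions fail along $I=\{m_j:j\in\N\}$. \qed

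\end{document}
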